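# The loudest tone wins: a short proof of the Fawaz–Médard theorem on the wideband fading relay channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fawaz and Médard used peaky frequency binning to show that the non-coherent wideband multipath relay channel achieves its hypergraph min-cut, up to a factor $1-2T_d/T_c$. We give a shorter proof that needs no binning. The source sends one tone, the relay repeats the loudest tone it hears, and the destination picks the tone that is loudest in total. The analysis takes one short lemma and one limit. It also removes the factor $1-2T_d/T_c$, so their capacity formula is exact without the underspread assumption.

## 1. Model and result

We use the model of [1]. Choose units in which the coherence time $T_c$ and the noise level $N_0$ equal $1$, and write $P=P_S/N_0$. Rates are in nats per unit time.

A source S and a relay R transmit in separate bands, with average powers $P$ and $\gamma P$, to a destination D. Each of the links S→D, S→R and R→D acts by

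$$
y(t)=\sum_{l=1}^{L}\alpha_{l,n}\,x(t-\tau_{l,n})+z(t),\qquad n\le t<n+1 .
$$

The noise $z$ is white: its coefficients in any orthonormal system are i.i.d. $\mathcal{CN}(0,1)$. The path gains and delays $(\alpha_{l,n},\tau_{l,n})_{l\le L}$ are stationary in $n$, with $|\tau_{l,n}|\le T_d$. No terminal knows them. The three fading processes, the three noises and the message are independent.

The total gain $g=\sum_l\mathbb E|\alpha_{l,n}|^2$ equals $1$, $a^2$ and $b^2$ on the three links, respectively. As in [1], it is also the mean power gain at each frequency:

$$
\mathbb E|H_n(f)|^2=g,\qquad H_n(f):=\sum_l\alpha_{l,n}e^{-2\pi if\tau_{l,n}}. \tag{1}
$$

We allow either of two hypotheses on each link.

- **(R)** For each $f$, the $H_n(f)$ are i.i.d. $\mathcal{CN}(0,g)$. The proof in [1] assumes this.
- **(E)** The process of gains and delays is ergodic. The model section of [1] assumes ergodicity, with no Gaussian law.

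A code of duration $T$ carries one of $M$ equally likely messages. The source and relay use expected energies at most $PT$ and $\gamma PT$, and the relay acts causally on what it receives. A rate $R$ is achievable if there are codes with $T\to\infty$, $M\ge e^{RT}$ and error probability tending to $0$. As in [1], the bandwidth may grow freely with $T$. The capacity $C$ is the supremum of the achievable rates. Put

$$
R^*=\min\{\max\{1,a^2\},\,1+\gamma b^2\}\,P .
$$

**Theorem.** *Under (R) or (E), and for every finite delay spread $T_d$,*

$$
R^*\le C\le(1+\gamma b^2)P .
$$

*In particular, $C=(1+\gamma b^2)P$ whenever $a^2\ge1+\gamma b^2$.*

## 2. Previous work and what is new

Theorem 1 of Fawaz and Médard [1] has three parts.

1. The capacity is at least the min-cut of their hypergraph, which is $R^*(1-2T_d/T_c)$.
2. For $T_d\ll T_c$, this rate equals the wideband limit of the generalized block-Markov lower bound for the frequency-division Gaussian (FD-AWGN) relay channel [2].
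3. If also $a^2\ge1+\gamma b^2$, it equals the FD-AWGN cut-set bound and is the capacity.

Theirs is the only proof of this theorem that I know of. It combines the low-duty-cycle signalling of Telatar and Tse [3] with binning in the style of Cover and El Gamal [4]. Later work on several relays also uses binning [5]. The two proofs compare as follows.

| | Proof in [1] | This proof |
|---|---|---|
| Message | split into two parts, with rates depending on the regime | not split |
| Relay | forwards a bin index | repeats the tone |
| Decoding | three threshold tests, two of them in succession | largest energy |
| Error analysis | a miss bound and an optimized Chernoff bound on each of three links | one lemma, with no optimization |
| Limits | repetitions, duty cycle, pulse length and three threshold margins | $N\to\infty$ |
| Rate | $R^*(1-2T_d/T_c)$ | $R^*$ |
| Converse under fading | asserted | proved |

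Two observations account for the simplification.

First, the rate at which orthogonal signals can be decoded is linear in the received energy. Repeating a tone therefore adds the rates of the two links into D, which is all that binning achieves in [1].

Second, a tone that stays on across block boundaries needs no guard interval between blocks. Only the two ends of one long burst are lost.

The ingredients have precedents. Energy accumulation is due to Marić and Yates [6]. Jain, Kulkarni and Verdú [7] use it in non-coherent networks with memoryless flat fading, citing a wideband coding theorem for the decoding step. They also use the standard received-energy converse adapted in Section 4. The lemma in Section 3 is a form of the classical estimate for energy detection of orthogonal signals [3, 8, 9].

What is new is the resulting proof of the relay theorem, the removal of its guard factor, and an argument for general ergodic fading. The proof invokes no coding theorem and no lemma of [1]. Sections 3 and 4 give everything in [1, Theorem 1] under the hypothesis (R) used there. Section 5 is needed only for (E).

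## 3. Achievability

**Lemma.** *Fix $0<R<s$. For each $T$ in a sequence tending to infinity, let $M=\lceil e^{RT}\rceil$, let $m\in\{1,\dots,M\}$, and consider random vectors in $\mathbb C^d$,*

$$
Y_m=V+Z_m,\qquad Y_k=Z_k\quad(k\ne m,\ 1\le k\le M),
$$

*where each $Z_k$ is $\mathcal{CN}(0,I_d)$. Suppose that $d\ln T=o(T)$ and that $\|V\|^2/T\to s$ in probability. Then, with probability tending to $1$, $Y_m$ is strictly the longest of the $Y_k$.*

*Proof.* Fix $r\in(R,s)$. Since $\mathbb E\|Z_m\|^2=d=o(T)$, the triangle inequality gives $\|Y_m\|/\sqrt T\to\sqrt s$ in probability. So $\|Y_m\|^2>rT$ with probability tending to $1$.

Each $\|Z_k\|^2$ is a sum of $d$ independent unit exponentials, so

$$
\Pr\{\|Z_k\|^2\ge u\}=e^{-u}\sum_{j<d}\frac{u^j}{j!}\le(1+u)^de^{-u}.
$$

Hence the probability that some $k\ne m$ has $\|Y_k\|^2\ge rT$ is at most $(1+rT)^d\,e^{-(r-R)T}$, which tends to $0$. ∎

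We now prove $C\ge R^*$ under (R). Fix $0<R<R^*$, let $N\to\infty$, and put

$$
T=N^2,\qquad M=\lceil e^{RT}\rceil,\qquad B=N+2\lceil T_d\rceil .
$$

**One burst.** A terminal with power budget $p$ sends $m\in\{1,\dots,M\}$ by transmitting the tone $\sqrt{pT/B}\,e^{2\pi imt}$ during $B$ consecutive blocks. This uses energy $pT$.

The receiver keeps the middle $N$ blocks, on which every delayed copy of the tone is present. Tones of integer frequency are orthonormal on each block. So for each kept block $n$ and each $k\le M$,

$$
Y_{k,n}:=\int_n^{n+1}y(t)e^{-2\pi ikt}\,dt=\mathbf 1_{k=m}\sqrt{pT/B}\,H_n(m)+Z_{k,n},
$$

where the $Z_{k,n}$ are i.i.d. $\mathcal{CN}(0,1)$. Call $\sum_n|Y_{k,n}|^2$ the *loudness* of tone $k$. The vectors $Y_k=(Y_{k,n})_n$ have the form in the lemma, with $d=N$. By the law of large numbers,

$$
\frac{\|V\|^2}{T}=\frac pB\sum_n|H_n(m)|^2\longrightarrow pg\quad\text{in probability.} \tag{2}
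$$

The convergence is uniform in $m$, because the law of the sum does not depend on $m$. We may therefore apply the lemma to the worst message for each $T$.

**The code.** The source sends $m$ during $[0,B]$.

If $a^2\le1$, the relay is silent and the destination picks the loudest tone. Here $R<P$, so the destination succeeds by (2) and the lemma.

If $a^2>1$, the relay picks the loudest tone and sends it during $[B,2B]$. This fits in the frame, since $2B\le T$ for large $N$. The destination picks the tone with the largest total loudness over the two bursts.

- The relay errs with vanishing probability, by the lemma with $s=a^2P>R$.
- Consider the ideal system in which the relay always sends the true $m$. For each tone, concatenate the destination's two vectors. Then $d=2N$, and the signal energies in (2) add. So the destination errs with vanishing probability, by the lemma with $s=P+\gamma b^2P>R$.

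The real and ideal systems coincide whenever the relay is right. The real error probability is thus at most the sum of these two vanishing probabilities. Hence $C\ge R^*$. ∎

## 4. The converse, and the three statements of [1]

**Upper bound.** This argument needs neither (R) nor (E). For a fixed input $x$, stationarity, Parseval's identity and (1) give the mean energy of the noiseless output:

$$
\int\mathbb E\Big|\sum_l\alpha_{l,0}\,x(t-\tau_{l,0})\Big|^2dt
=\int\mathbb E|H_0(f)|^2\,|\hat x(f)|^2\,df=g\|x\|^2 .
$$

Take any code, and let $U$ be the pair of noiseless waveforms arriving at D. Each transmitted waveform is independent of the fading on its own link to D. Hence $\mathbb E\|U\|^2\le(1+\gamma b^2)PT$.

In an orthonormal basis, D observes $Y_i=U_i+Z_i$, where the $Z_i$ are i.i.d. $\mathcal{CN}(0,1)$ and independent of $(m,U)$. The Gaussian law maximizes entropy for a given second moment, so

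$$
I(m;Y_1,\dots,Y_n)\le\sum_{i\le n}\big(h(Y_i)-h(Z_i)\big)
\le\sum_{i\le n}\ln\big(1+\mathbb E|U_i|^2\big)\le\mathbb E\|U\|^2 .
$$

Let $n\to\infty$. If the error probability is $\varepsilon$, Fano's inequality gives

$$
(1-\varepsilon)\ln M\le(1+\gamma b^2)PT+\ln2 .
$$

Thus $C\le(1+\gamma b^2)P$. ∎

**Statement 1.** Apart from the common factor $1-2T_d/T_c$, the hypergraph of [1] has these edges:

- R→D, of capacity $\gamma b^2P$;
- if $a^2\le1$, S→D of capacity $P$;
- if $a^2>1$, S→{R,D} of capacity $P$ and S→R of capacity $(a^2-1)P$.

Its two cuts have values $\max\{1,a^2\}P$ and $(1+\gamma b^2)P$, whose minimum is $R^*$. We have proved $C\ge R^*\ge R^*(1-2T_d/T_c)$.

**Statement 2.** For two bands of width $W$, the FD-AWGN bounds of [2] are

$$
\min\{c(\lambda P),\ c(P)+c(\gamma b^2P)\},\qquad c(s)=W\ln(1+s/W).
$$

The generalized block-Markov lower bound has $\lambda=\max\{1,a^2\}$, and the cut-set bound has $\lambda=1+a^2$. As $W\to\infty$ we have $c(s)\to s$, so the block-Markov bound tends to $R^*$.

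**Statement 3.** If $a^2\ge1+\gamma b^2$, the cut-set bound tends to $(1+\gamma b^2)P=R^*$. By our two bounds, this number is $C$.

## 5. General ergodic fading

Under (E), the ergodic theorem gives (2) for each fixed frequency, but it does not give uniformity in $m$. We obtain uniformity by averaging over adjacent tones.

Take $T=N^3$, with $M=\lceil e^{RT}\rceil$ and $B$ as before. Give message $m$ the frequencies $J_m=\{(m-1)N+1,\dots,mN\}$, and use the burst

$$
\sqrt{\frac{pT}{NB}}\ \sum_{j\in J_m}e^{2\pi ijt},
$$

which again has energy $pT$. Let $Y_k$ collect the correlations with the tones of $J_k$ over the $N$ kept blocks. Then $d=N^2$ per burst, so $d\ln T=o(T)$ still holds, and

$$
\frac{\|V\|^2}{T}=\frac pB\sum_nQ_n,\qquad Q_n:=\frac1N\sum_{j\in J_m}|H_n(j)|^2 .
$$

It remains to show that this tends to $pg$ in probability, uniformly in $m$. Expand the square:

$$
Q_n=\sum_{l,l'}\alpha_{l,n}\overline{\alpha_{l',n}}\cdot\frac1N\sum_{j\in J_m}e^{-2\pi ij(\tau_{l,n}-\tau_{l',n})}.
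$$

If the delay difference is an integer, the inner average is $1$. Otherwise it is a normalized geometric sum, whose modulus is at most $1$, does not depend on $m$, and tends to $0$.

Let $\Gamma_n$ be the sum of the terms with integer delay difference. It depends on neither $m$ nor $N$. Dominated convergence, with the integrable bound $(\sum_l|\alpha_{l,n}|)^2$, gives $\mathbb E|Q_n-\Gamma_n|\to0$ uniformly in $m$. By stationarity this is also uniform in $n$.

Since $\mathbb EQ_n=g$ by (1), we get $\mathbb E\Gamma_n=g$. By the mean ergodic theorem, the average of $\Gamma_n$ over $N$ consecutive blocks tends to $g$ in $L^1$. So does the average of $Q_n$, uniformly in $m$. This is the required form of (2), and the rest of Section 3 applies unchanged. ∎

**Remark on the hypotheses.** Suppose distinct paths have distinct delays and $T_d<T_c/2$, which is the range where the rate of [1] is positive. Then $\Gamma_n=\sum_l|\alpha_{l,n}|^2$. In this case the lower bound needs only that each path gain is ergodic, and it does not need (1).

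The upper bound, and hence statement 3 of [1], does need a condition such as (1). Two constant paths with gains $\sqrt{g/2}$ and delays $0$ and $1/4$ have $|H_n(f)|^2=2g$ whenever $f$ is a multiple of $4$. On such links, the code of Section 3 restricted to those tones achieves every rate below $2R^*$.
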